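\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mred}{\twoheadrightarrow}
\newcommand{\conv}{=_\beta}
\newcommand{\hstep}[1]{\to_{h,#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}

\title{A Short Proof of the Discrimination Theorems\\ for Clocked B\"ohm Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $\lambda$-terms with the same B\"ohm Tree can often be told apart by the speed at which head reduction produces that tree. This is the clock method of Endrullis, Hendriks, Klop and Polonsky. It rests on two theorems. If $M\conv N$, then some reduct of $M$ is at least as fast as $N$ at every node. If moreover $M$ is `simple', then $M$ itself is at least as fast as $N$ at all but finitely many nodes.

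We derive both theorems, for plain and atomic clocks at once, from one explicit reduction and one induction. The argument also gives a sharp bound: $n$ reduction steps remove at most $n$ ticks from the entire tree of a simple term. Finally, a symmetry argument shortens the answer that the method gives to a question of Plotkin.
\end{abstract}

\section{Introduction}

The fixed point combinators of Curry and Turing, applied to a variable $f$, both unfold to $f(f(f(\ldots)))$. In the long run the first spends one head step on each $f$, and the second spends two. Why does this show that they are not $\beta$-convertible? The answer is given by the two main theorems of Endrullis, Hendriks, Klop and Polonsky~\cite{ehkp14}, restated below as Theorems~\ref{thm:general} and~\ref{thm:simple}. Annotate each node of a B\"ohm Tree with the head steps, or `ticks', spent on it. Reduction never adds ticks, and for the so-called simple terms it affects only finitely many nodes.

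In~\cite{ehkp14} these two facts have separate proofs. The first passes to complete developments and uses orthogonal projection to carry them along a head reduction. The second returns to single steps, and uses two more elementary diagrams, finite approximants of the tree, and three successive inductions. The refinement to `atomic' clocks, which remember the positions of the head steps, is stated there without a separate proof.

Here all of this comes from one observation. Instead of projecting a reduction step by step, we cut it at its first head step. Before the cut, the body and the argument of the head redex are reduced independently. So we may contract that redex at once and replay the steps afterwards, those of the argument first. If the argument underwent $b$ steps and is copied $c$ times, the replay costs $(c-1)b$ extra steps. For a simple redex, $c\le1$ or $b=0$. A single induction over the tree finishes the proof.

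The proof quotes only the Church--Rosser theorem and the head normalization theorem, both of which are also needed in~\cite{ehkp14}. It makes no use of developments, residuals or diagram tiling. It also avoids a gap in the step-by-step argument, which arises because a reduct of a simple term need not be simple (Remark~\ref{rem:gap}).

\subsection*{Overview}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:clocks} proves the main theorems; all the work is in Lemma~\ref{lem:cut} and Proposition~\ref{prop:ticks}. The remaining sections are supplements. Section~\ref{sec:plotkin} treats Plotkin's question, Section~\ref{sec:levy} carries the proof over to L\'evy--Longo and Berarducci Trees, and Section~\ref{sec:conclusion} comments on the hypothesis of simplicity.

\subsection*{Related Work}
Clocked B\"ohm Trees and simple terms originate with Endrullis, Hendriks and Klop~\cite{ehk10}. The closest work is its journal version~\cite{ehkp14}, from which we take the definitions and the statements of the theorems. The idea of charging differences between clocks to the steps of a given reduction is also from there, as is, in essence, the statement of Lemma~\ref{lem:cut} for simple terms. Our contribution is the direct proof of that lemma for arbitrary redexes, which makes the separate treatment of general terms unnecessary.

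The same authors later built the ticks into the syntax, obtaining the clocked $\lambda$-calculus~\cite{ehkp17}; we rely on their summary~\cite{ehkp14b} of that work. There the clocked trees are the infinite normal forms of an extended calculus, which is shown to be infinitary confluent and infinitary strongly normalizing. The present proof uses only finite reductions of ordinary terms.

Our ingredients are classical. That a head redex survives non-head steps is found in Barendregt~\cite[\S11.4]{bar84}. Accattoli, Faggian and Guerrieri~\cite{afg19} call this persistence, and they too weigh the steps in an argument by the number of its copies. Comparing strategies by the lengths of the two sides of a diagram is studied in general by van Oostrom and Toyama~\cite{ot16}.

\section{Preliminaries}\label{sec:prelims}

Terms are finite $\lambda$-terms, and $\equiv$ is identity up to renaming of bound variables. We write $M\to^n N$ for a $\beta$-reduction of exactly $n$ steps, $M\mred N$ for one of any finite length, and $M\conv N$ for convertibility. We put $\cI\equiv\lambda x.x$. Positions in a term are words over $\{0,1,2\}$, where $0$ selects the body of an abstraction, and $1$ and $2$ select the two sides of an application.

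Every term has exactly one of the forms
\[
  \lambda\vec x.\,y\,M_1\ldots M_m
  \qquad\text{and}\qquad
  \lambda\vec x.\,(\lambda y.P)\,Q\,R_1\ldots R_m ,
\]
where $\vec x=x_1\ldots x_l$ and $l,m\ge0$. The first is a \emph{head normal form} (hnf). In the second, $(\lambda y.P)Q$ is the \emph{head redex}, and its position is $p=0^l1^m$. Its contraction is a \emph{head step}, written $\hstep{p}$.

We quote two results from~\cite{bar84}.
\begin{itemize}
\item \emph{Church--Rosser:} convertible terms have a common reduct.
\item \emph{Head normalization:} if a term has an hnf, that is, reduces to one, then its head reduction terminates.
\end{itemize}
A step from an hnf takes place inside one of the arguments $M_i$. By Church--Rosser it follows that having an hnf is invariant under conversion, and that convertible hnf's have the same prefix $\lambda\vec x.y$ and pairwise convertible arguments.

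Two facts are immediate from the definition of substitution. If $y$ has $c$ free occurrences in $P$, then
\begin{align}
  Q\to^b Q' \quad&\Longrightarrow\quad P[y:=Q]\to^{cb}P[y:=Q'], \label{eq:arg}\\
  P\to^a P' \quad&\Longrightarrow\quad P[y:=Q]\to^{a}P'[y:=Q]. \label{eq:body}
\end{align}

\section{Clock Behaviour under Reduction}\label{sec:clocks}

We recall the notions of~\cite{ehkp14}, drawing trees with one node for each hnf.

\begin{defi}[Clocked B\"ohm Trees]\label{def:tree}
If $M$ has no hnf, the tree $\T(M)$ is a single node $\bot$ without annotation. Otherwise let
\[
  M\hstep{p_1}\cdots\hstep{p_k}\lambda\vec x.\,y\,M_1\ldots M_m .
\]
Then $\T(M)$ has a root with label $\lambda\vec x.y$ and annotation $\langle p_1,\ldots,p_k\rangle$, and its immediate subtrees are $\T(M_1),\ldots,\T(M_m)$. The entries of the annotations are called \emph{ticks}. The list $\langle p_1,\ldots,p_k\rangle$ is the \emph{atomic clock} of the node, and its length $k$ is the \emph{plain clock}. Forgetting the annotations gives the B\"ohm Tree of $M$.
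\end{defi}

Plain clocks are ordered as numbers. For atomic clocks, $\vec p\le\vec q$ means that $\vec p$ is a subsequence of $\vec q$. Each notion in the next definition thus has a plain and an atomic reading.

\begin{defi}
Let $M$ and $N$ have the same B\"ohm Tree. Then $M$ \emph{improves $N$ globally} if at every annotated node the clock of $M$ is $\le$ that of $N$. If this holds with finitely many exceptions, $M$ \emph{improves $N$ eventually}. If the clocks are equal with finitely many exceptions, $M$ and $N$ \emph{match eventually}. None of these relations holds between terms with different B\"ohm Trees.
\end{defi}

As the trees are finitely branching, `with finitely many exceptions' is equivalent to `from some depth on', the condition used in~\cite{ehkp14}.

\begin{defi}[Simple terms]
A redex $(\lambda y.P)Q$ is \emph{simple} if $y$ occurs free at most once in $P$, or $Q$ is a normal form. A term $M$ is \emph{simple} if every head step recorded in $\T(M)$ contracts a simple redex.
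\end{defi}

We first compare an arbitrary reduction with one head step.

\begin{lem}\label{lem:cut}
Let $M\hstep{p}M'$, and consider a reduction $M\to^n N$. There is a number $n'$, with $n'\le n$ if the head redex of $M$ is simple, such that:
\begin{enumerate}
\item[(a)] if the reduction contains no head step, then $N\hstep{p}N'$ and $M'\to^{n'}N'$ for some $N'$;
\item[(b)] if it contains a head step, then $M'\to^{n'-1}N$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M\equiv\lambda\vec x.(\lambda y.P)Q\vec R$, and let $y$ have $c$ free occurrences in $P$. A non-head step from a term of this shape takes place inside $P$, $Q$ or $\vec R$, and preserves the shape. So the longest initial part of the reduction without head steps ends in a term $L\equiv\lambda\vec x.(\lambda y.P')Q'\vec R'$, after, say, $a$ steps in $P$, $b$ steps in $Q$ and $r$ steps in $\vec R$. Let $L\hstep{p}L'$. By~\eqref{eq:arg} and~\eqref{eq:body},
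\[
  M'\equiv\lambda\vec x.P[y:=Q]\vec R
  \;\to^{cb}\;\lambda\vec x.P[y:=Q']\vec R
  \;\to^{a+r}\;\lambda\vec x.P'[y:=Q']\vec R'\equiv L' .
\]
Put $n'=n+(c-1)b$. In case (a) we have $L\equiv N$ and $n=a+b+r$, and we take $N'\equiv L'$. In case (b) the given reduction continues with $L\hstep{p}L'\to^{n-a-b-r-1}N$, so $M'\to^{n'-1}N$. If the head redex of $M$ is simple, then $c\le1$ or $b=0$, and hence $n'\le n$.
\end{proof}

\begin{prop}\label{prop:ticks}
If $M\to^n N$, then $\T(N)$ arises from $\T(M)$ by deleting ticks. If $M$ is simple, at most $n$ ticks are deleted altogether.
\end{prop}

\begin{proof}
Let $\T_d$ denote the restriction of $\T$ to the nodes of depth less than $d$. Every finite set of nodes lies in some $\T_d$, so it suffices to prove the statement for each $\T_d$. This is trivial if $d=0$, and also if $M$ has no hnf, for then $N$ has none. Otherwise let $k$ be the number of ticks at the root of $\T(M)$. We use lexicographic induction on $(d,k)$, for all $M$, $N$ and $n$ at once.

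Suppose $k=0$. Then $M\equiv\lambda\vec x.yM_1\ldots M_m$ and $N\equiv\lambda\vec x.yN_1\ldots N_m$, where $M_i\to^{n_i}N_i$ and $n_1+\cdots+n_m=n$. The two roots have the same label and no ticks, and the $M_i$ are simple if $M$ is. Apply the statement for $d-1$ to each $M_i\to^{n_i}N_i$, and add up the bounds.

Suppose $k>0$, and let $M\hstep{p}M'$. Then $\T_d(M)$ is $\T_d(M')$ with the tick $p$ put in front of the root annotation, so the induction hypothesis applies to $M'$. Use Lemma~\ref{lem:cut}.
\begin{enumerate}
\item[(a)] Here $\T_d(N)$ is likewise $\T_d(N')$ with $p$ put in front. Keep $p$, and apply the induction hypothesis to $M'\to^{n'}N'$.
\item[(b)] Delete $p$, and apply the induction hypothesis to $M'\to^{n'-1}N$.
\end{enumerate}
If $M$ is simple, then so are its head redex and $M'$. In both cases at most $n'\le n$ ticks are then deleted.
\end{proof}

Deleting ticks turns a list into a subsequence and does not increase its length. The main results of~\cite{ehkp14} therefore follow in the plain and the atomic reading alike.

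\begin{thm}\label{thm:general}
If no reduct of $M$ improves $N$ globally, then $M\ne_\beta N$.
\end{thm}

\begin{proof}
Convertible terms $M$ and $N$ have a common reduct, and by Proposition~\ref{prop:ticks} it improves $N$ globally.
\end{proof}

\begin{thm}\label{thm:simple}
If $M$ is simple and fails to improve $N$ eventually, then $M\ne_\beta N$.
\end{thm}

\begin{proof}
Suppose $M\conv N$, and let $O$ be a common reduct. By Proposition~\ref{prop:ticks}, $O$ improves $N$ globally, and $\T(M)$ differs from $\T(O)$ by finitely many ticks. So $M$ improves $N$ eventually.
\end{proof}

\begin{cor}\label{cor:match}
Any two convertible simple terms match eventually.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:simple} each improves the other eventually, and $\le$ is antisymmetric.
\end{proof}

\begin{exa}
The bound in Proposition~\ref{prop:ticks} is attained by $\cI(\cI(\ldots(\cI z)))\to^n z$. For arbitrary terms there is no bound. Let $\mathsf Y_0\equiv\lambda f.(\lambda x.f(xx))(\lambda x.f(xx))$. The single step $\mathsf Y_0(\cI f)\to\mathsf Y_0 f$ changes the plain clocks from $3,2,2,\ldots$ to $2,1,1,\ldots$.
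\end{exa}

\begin{rem}\label{rem:gap}
It matters that Lemma~\ref{lem:cut} replays the steps of the argument first. Let $\omega\equiv\lambda w.ww$ and $E\equiv\lambda v.u$, and consider
\[
  M\equiv(\lambda y.E(\omega y))(\cI z)
  \;\to\; M_2\equiv(\lambda y.E(yy))(\cI z)
  \;\to\; N\equiv(\lambda y.E(yy))z .
\]
The term $M$ is simple, but $M_2$ is not. Projecting the two steps in their given order over the head step yields three steps:
\[
  E(\omega(\cI z))\to E(\cI z(\cI z))\to^2 E(zz).
\]
The lemma yields two: $E(\omega(\cI z))\to E(\omega z)\to E(zz)$.

In~\cite[Section~4]{ehkp14} the estimate on lengths is proved by induction on $n$. In this example that induction invokes its hypothesis for $M_2\to N$, where the estimate is false. The estimate claimed there for simple terms is nevertheless correct, by Lemma~\ref{lem:cut}.
\end{rem}

\section{A Short Answer to Plotkin's Question}\label{sec:plotkin}

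A \emph{fixed point combinator} (fpc) is a term $Y$ with $Yx\conv x(Yx)$, where $x$ is not free in $Y$. Plotkin asked whether, for some fpc $Y$, the terms
\[
  A_Y\equiv Y(\lambda z.fzz)
  \qquad\text{and}\qquad
  B_Y\equiv Y(\lambda x.Y(\lambda y.fxy))
\]
are convertible. The negative answer in~\cite[Section~5]{ehkp14} uses the cofinality of Gross--Knuth reduction to obtain `balanced' reducts of $A_Y$. We replace that step by a reflection. As in~\cite{ehkp14}, the variable $f$ may occur in $Y$.

Unfolding the inner fixed point twice gives $B_Y\conv YF$, where
\[
  F\equiv\lambda x.\,fx\,(fx\,(Y(\lambda y.fxy))).
\]
This term and the computation in the next lemma are from~\cite{ehkp14}; we only read off the clocks at different nodes. The nodes of a binary tree are addressed by words over $\{\lft,\rgt\}$, for left and right.

\begin{lem}\label{lem:zigzag}
The tree $\T(YF)$ has no ticks at the nodes $(\rgt\lft)^k\rgt$ and $(\lft\rgt)^{k+1}$, for $k\ge0$.
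\end{lem}

\begin{proof}
Call $Z[x:=F]$ a \emph{loop} if $Z\conv Yx$. The head reduction of such a $Z$ ends in $xZ'$ with $Z'\conv Yx$. Substitution preserves head steps, so the loop head reduces to $FX$, where $X\equiv Z'[x:=F]$ is again a loop. One more head step gives
\[
  fX\,(fX\,(Y(\lambda y.fXy))).
\]
Thus if a node $w$ is computed from a loop, so are $w\lft$ and $w\rgt\lft$, while $w\rgt$ has no ticks. Since $YF$ is a loop, this applies to $w=(\rgt\lft)^k$ and to $w=\lft(\rgt\lft)^k$.
\end{proof}

\begin{prop}
For every fpc $Y$ we have $A_Y\ne_\beta B_Y$.
\end{prop}

\begin{proof}
Let $g$ be a fresh variable and $A\equiv Y(\lambda z.gzz)$. Since $A\conv gAA$, its B\"ohm Tree is the full binary tree with all labels $g$. Suppose $A_Y\conv B_Y$. By Theorem~\ref{thm:general}, some reduct of $A_Y$ improves $YF$ globally. Substituting $f$ for $g$ neither creates nor destroys redexes. So this reduct is $C[g:=f]$ for some reduct $C$ of $A$, and $C$ has the same clocks. Hence $\T(C)$ has no ticks at the nodes listed in Lemma~\ref{lem:zigzag}.

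Consider the terms in which every occurrence of $g$ heads a subterm $gPQ$. They include $A$ and are closed under reduction. For such a term $M$, let $M^\circ$ result from exchanging the two arguments of every $g$. This operation commutes with substitution, so it maps steps to steps and head steps to head steps. As $A^\circ\equiv A$, the term $C^\circ$ is a reduct of $A$. Its tree is the mirror image of $\T(C)$, and so has no ticks at the nodes $(\rgt\lft)^{k+1}$.

Take a common reduct $D$ of $C$ and $C^\circ$, reduced further to an hnf if necessary. By Proposition~\ref{prop:ticks}, $\T(D)$ has no ticks anywhere on the infinite path $\rgt\lft\rgt\lft\ldots$. A node without ticks is computed from a term that is already an hnf, and its children are computed from proper subterms of that term. So the finite term $D$ has an infinite descending chain of subterms, which is impossible.
\end{proof}

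\section{Clocked L\'evy--Longo and Berarducci Trees}\label{sec:levy}

In these two variants of Definition~\ref{def:tree}, head reduction stops at the first \emph{final} term.
\begin{itemize}
\item For L\'evy--Longo Trees the final terms are $\lambda x.P$, with child $P$, and $yM_1\ldots M_m$, with children $M_1,\ldots,M_m$.
\item For Berarducci Trees the final terms are those that do not reduce to a redex. Their children are their immediate subterms.
\end{itemize}
A term without a final reduct has the tree $\bot$. The definitions presuppose the standard fact that head reduction reaches a final term whenever some reduction does. Improvement, matching and simplicity now refer to the new tree.

\begin{thm}
Proposition~\ref{prop:ticks}, Theorems~\ref{thm:general} and~\ref{thm:simple}, and Corollary~\ref{cor:match} hold for L\'evy--Longo and Berarducci Trees, with plain or atomic clocks.
\end{thm}

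\begin{proof}
Lemma~\ref{lem:cut} does not involve trees, and the proof of Proposition~\ref{prop:ticks} needs only two properties of final terms.

First, a step from a final term must take place in a child and yield a final term with the same root. This is clear in both variants. It gives the case $k=0$ and, by Church--Rosser, shows that having a final reduct is invariant under conversion.

Second, in case (a) the head step from $N$ must be recorded in the tree. That is, if $M$ is not final and $M\mred N$ without head steps, then $N$ must not be final. For L\'evy--Longo Trees, $M$ has the shape $(\lambda y.P)Q\vec R$, and so has $N$. For Berarducci Trees, a term is not final exactly if it is an application $M_0R$ in which $M_0$ reduces to an abstraction. As no step takes place at the root, $N\equiv N_0R'$ with $M_0\mred N_0$. By Church--Rosser, $N_0$ reduces to an abstraction as well.
\end{proof}

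\section{Concluding Remarks}\label{sec:conclusion}

Simplicity enters the proof only through the inequality $(c-1)b\le0$, and only for the head steps recorded in $\T(M)$. Nothing is required of the other terms in the reduction from $M$ to $N$.

The hypothesis can also be localized. Let $S$ be a set of nodes closed under taking ancestors, for instance an infinite path, and suppose that the head steps recorded in $\T(M)$ at nodes of $S$ contract simple redexes. Then a reduction $M\to^n N$ deletes at most $n$ ticks in $S$. The induction is the same, except that in the case $k=0$ one ignores the children outside $S$. A refinement of this kind is proposed at the end of~\cite{ehkp14}, and localized clocks are developed in~\cite{ehkp17}.

\end{document}
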